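\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\rr}{\mathord{\triangleright}}
\newcommand{\rl}{\mathord{\triangleleft}}
\newcommand{\dia}{\langle\beta\rangle}
\newcommand{\op}[1]{\operatorname{#1}}

\title{A Sharp Degree Threshold for the Alternation Hierarchy\\
of $\FO^2$ on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weis and Immerman proved that quantifier alternation gives a strict
hierarchy in two-variable first-order logic on words, both with and without
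successor. We replace the successor by arbitrary built-in relations of degree
$n^{o(1)}$ on words of length $n$. We show that such relations define no new
language with a neutral letter, and that they do not save even one block of
quantifiers on such a language. The hierarchy therefore stays strict at every
level. The same proof covers the finite-degree predicates of Paperman.

The degree bound is optimal. For every $\varepsilon>0$ there are finitely
many relations of degree $O(n^\varepsilon)$ with which every language of
$\FO^2[<]$ can be defined using two variables and three blocks of
quantifiers. In particular, with arbitrary numerical predicates, the Straubing
property fails at every level from the third on.
\end{abstract}

\section{Introduction}

First-order logic with two variables on words is governed by rankers, that is,
by sequences of instructions such as ``go to the next \texttt{a}'' and ``go to
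the previous \texttt{b}''. Weis and Immerman \cite{WI09} used rankers to
describe $\FO^2_m[<]$, the fragment with $m$ blocks of quantifiers. They
deduced that these fragments form a strict hierarchy, and that the hierarchy
remains strict when the successor relation is added.

The successor is a built-in relation of degree two. In this paper we determine
how far the degree can be raised. Let $\sigma$ be any finite set of unary and
binary relations on the positions, chosen freely for each word length $n$, in
which every position is related to at most $n^{o(1)}$ others. For example,
$\sigma$ may contain arbitrary permutations, bounded-degree expanders, and the
relation ``$x$ and $y$ differ in one bit''. Our main result (Theorem
\ref{thm:levels}) is that for every $m\ge1$ and every language $L$ with a
neutral letter,
\[
  L\in\FO^2_m[<,\sigma] \iff L\in\FO^2_m[<].
\]
We do not assume that $L$ is regular. It follows that a single language of
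$\FO^2_{m+1}[<]$ lies outside $\FO^2_m[<,\sigma]$ for all these $\sigma$ at
once (Theorem \ref{thm:strict}).

At polynomial degree the picture changes completely. For each $\varepsilon>0$
we construct a finite $\sigma_\varepsilon$ of degree $O(n^\varepsilon)$ such
that
\[
  \FO^2[<]\subseteq\FO^2_3[<,\sigma_\varepsilon]
\]
(Theorem \ref{thm:collapse}). Every degree bound falls under one of the two
results (Corollary \ref{cor:threshold}).

The interest of built-in relations comes from circuit complexity. With
arbitrary numerical predicates, $\FO^2$ corresponds to constant-depth circuits
with linearly many gates \cite{KLPT06}. Straubing \cite{S94} proposed that, in
well-behaved logics, regular languages need no numerical predicates beyond
order, successor and congruences. This is now called the Straubing property;
see \cite{BCPZ22}. Our collapse refutes it for $\FO^2_m$ whenever $m\ge3$
(Corollary \ref{cor:straubing}).

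Our lower bounds rest on the notion of a \emph{leader} (Definition
\ref{def:leader}). We write the letters of a word on sites that are far apart
in the graph of $\sigma$, and fill the other positions with the neutral
letter. A subformula $\exists y\,(x<y\land\theta(y))$ then depends on distant
sites only through the few whose neighborhoods contain the rightmost positions
satisfying $\theta$. These are its leaders. For example, if $\sigma$ is empty
and $\theta$ says that the letter is \texttt{a}, the leaders are the last two
\texttt{a}'s. Our structure theorem (Theorem \ref{thm:structure}) shows that
for well-chosen sites the letters that lead are always found by rankers. To
preserve the number of blocks we need a second idea. Within one existential
block, adding letters can only move a site's rightmost witness to the right,
and in a small neighborhood this cannot happen often.

Much has been learned about the hierarchy since \cite{WI09}. Its levels are
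decidable \cite{KS12,KW12}, also with successor \cite{KL13}. Modular
predicates are treated in \cite{DP14}, and arbitrary unary predicates in
\cite{FP17}. The closest earlier result, and to our knowledge the strongest
for binary predicates, is due to Paperman. A predicate has \emph{finite
degree} if it is one fixed relation on $\mathbb N$, independent of the word
length, in which each number is related to finitely many others.

\begin{fact}[\cite{P15}]\label{fact:paperman}
If $\sigma$ consists of finite-degree predicates, then every language with a
neutral letter in $\FO^2_m[<,\sigma]$ is in $\FO^2_m[<]$.
\end{fact}

Finite-degree predicates allow sites whose neighborhoods lie in disjoint
intervals. This already fails for the relation $x+y=n+1$, of degree one. Our
neighborhoods may interleave in any way. We work with a class of \emph{thin}
signatures that includes both situations, so Fact \ref{fact:paperman} is a
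special case of Theorem \ref{thm:levels}. Paperman observed that extending his
statement to all numerical predicates would give a lower bound for addition.
Corollary \ref{cor:straubing} shows that this level-by-level extension is
false.

There are related results that do not track alternation. Cadilhac and Paperman
\cite{CP17} eliminate finite-degree predicates from full first-order logic in
the presence of a neutral letter, and the regular languages with
constant-depth circuits of linearly many wires are characterized in
\cite{KPT05,CP22}. Several of our tools are borrowed. Neighborhood arguments
go back to Gaifman \cite{G82}, and Schwentick \cite{S96} considered built-in
relations of degree $n^{o(1)}$ for monadic NP. The combination of a neutral
letter with Ramsey's theorem is used in \cite{BILST05,P15}. Lemma
\ref{lem:clean} adapts the usual random construction of free sets for set
mappings, and our collapse cuts the word into blocks, as is customary for
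small-depth circuits \cite{CFL85}.

Sect.~\ref{sec:background} collects the definitions and the results that we
quote. Sect.~\ref{sec:structure} introduces leaders and proves the structure
theorem. Sect.~\ref{sec:alternation} proves that thin signatures preserve
every level, and Sect.~\ref{sec:collapse} gives the collapse at polynomial
degree.

\section{Background and Definitions}\label{sec:background}

Words are over a finite alphabet $\Sigma$, and $n$ always denotes a word
length. A \emph{numerical predicate} $P$ specifies a relation $P_n$ on $[1,n]$
for each $n$. With two variables, arities one and two suffice. A
\emph{signature} $\sigma$ is a finite set of unary and binary numerical
predicates. Its graph $G_n$ joins distinct positions $i,j$ if $P_n(i,j)$ or
$P_n(j,i)$ holds for some binary $P\in\sigma$. The \emph{degree}
$d_\sigma(n)$ is the maximum degree of $G_n$. Adjacency, distances and balls
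always refer to $G_n$.

The logic $\FO^2[<,\sigma]$ has the variables $x,y$, the letter predicates,
equality, the order, and the predicates of $\sigma$. A formula is in
$\FO^2_m[<,\sigma]$ if, with negations pushed to the atoms, every branch has
at most $m$ blocks of like quantifiers. We use the same names for the classes
of definable languages. A letter $\square$ is \emph{neutral} for $L$ if
$uv\in L\iff u\square v\in L$ for all words $u,v$.

A \emph{ranker} \cite{STV01,WI09} is a nonempty sequence of instructions
$\rr_a$ (go to the next $a$) and $\rl_a$ (go to the previous $a$). It starts
before the word if its first instruction is a $\rr$, and after the word
otherwise. Its final position on $w$ is $r(w)$, which is undefined if some
instruction fails.

\begin{fact}[{\cite[Theorems 3.8 and 4.11]{WI09}}]\label{fact:wi}\hfill
\begin{enumerate}[(1)]
\item Two words agree on the $\FO^2[<]$ sentences of quantifier depth $q$ iff
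the same rankers of length at most $q$ are defined on them, and each of these
compares in the same way in both words with each defined ranker of length less
than $q$.
\item For every $m\ge1$, some language is in $\FO^2_{m+1}[<]$ but not in
$\FO^2_m[<]$.
\end{enumerate}
\end{fact}

In a finite monoid $M$, write $s^\omega$ for the idempotent power of $s$,
write $e\preceq s$ if $e\in MsM$, and write $e\prec s$ if moreover
$s\not\preceq e$. The class $\DA$ consists of the monoids in which $ese=e$
whenever $e$ is idempotent and $e\preceq s$. It is closed under quotients; see
\cite{TT02}. Put $s\sim_{\mathbf K}s'$ if for every idempotent $e$, either
$es=es'$ or both $es\prec e$ and $es'\prec e$. This is a congruence, as is its
left-right dual $\sim_{\mathbf D}$. The classes $\RR_2$ and $\LL_2$ are
defined by the identities $(xy)^\omega x=(xy)^\omega$ and
$y(xy)^\omega=(xy)^\omega$, respectively. For $m\ge2$,
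\[
 M\in\RR_{m+1}\iff M/{\sim_{\mathbf K}}\in\LL_m,\qquad
 M\in\LL_{m+1}\iff M/{\sim_{\mathbf D}}\in\RR_m .
\]

\begin{fact}\label{fact:algebra}
A language is in $\FO^2[<]$ iff its syntactic monoid is in $\DA$
\textup{\cite{TW98}}. For $m\ge1$, it is in $\FO^2_m[<]$ iff its syntactic
monoid is in $\RR_{m+1}\cap\LL_{m+1}$ \textup{\cite{KW12}}.
\end{fact}

We use the following normal form. A \emph{link} $\beta(x,y)$ is a conjunction
that asserts either $x<y$ or $x>y$, and fixes the truth values of $P(x,y)$ and
$P(y,x)$ for all binary $P\in\sigma$. For a formula $\theta(x)$, let
$\dia\theta$ be $\exists y\,(\beta(x,y)\land\theta(y))$. Let $E_0$ consist of
the atomic formulas in $x$, and let $E_{k+1}$ be generated from the members of
$E_k$ and their negations by $\land$, $\lor$ and the operators $\dia$.

Every formula $\exists y\,\psi$ with at most $k$ blocks is equivalent to a
member of $E_k$. Indeed, by induction the maximal quantified subformulas of
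$\psi$ are equivalent to members of $E_k$ or to negations of members of
$E_{k-1}$, each in one of the two variables. Put $\psi$ in disjunctive normal
form over these and the literals, move the formulas in $x$ outside the
quantifier, and split according to whether $y=x$ or which link holds. Thus
every $\FO^2_m[<,\sigma]$ sentence is equivalent to a boolean combination of
sentences $\exists x\,\theta$ with $\theta\in E_m$.

Finally, we define the signatures to which our lower bounds apply. Given
disjoint balls, list their union in increasing order. A \emph{run} is a
maximal stretch of this list that belongs to one ball.

\begin{defi}[thin signature]
An \emph{$r$-layout} is a triple $(n,S,D)$ with $S\subseteq[1,n]$ and $D\ge2$,
such that the balls of radius $r$ around the members of $S$ are disjoint and
each consists of at most $D$ runs. A signature is \emph{thin} if for all
$r,c\ge1$ it has an $r$-layout with $|S|\ge D^c$.
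\end{defi}

\begin{lem}\label{lem:thin}
A signature $\sigma$ is thin in each of the following cases.
\begin{enumerate}[(1)]
\item $\liminf_n\log(d_\sigma(n)+2)/\log n=0$. This includes degree
$n^{o(1)}$.
\item All its binary predicates have finite degree.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $D=(d_\sigma(n)+2)^r$. Balls of radius $r$ have at most $D$ elements,
and balls of radius $2r$ have at most $D^2$. So a maximal set $S$ of positions
at pairwise distance more than $2r$ has $|S|\ge n/D^2$. By assumption,
$n\ge D^{c+2}$ for some $n$.

(2) All $G_n$ are subgraphs of one locally finite graph on $\mathbb N$. In
that graph, only finitely many vertices are within distance $r$ of a given
initial segment. Hence we can successively choose $2^c$ centers, each with its
ball to the right of all the earlier balls. Take $D=2$ and $n$ large.
\end{proof}

\section{Structure Theorem for Thin Signatures}\label{sec:structure}

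We define leaders and prove two lemmas about them. The first says that changes
at other sites have only local effects. The second lets us disregard sites
that carry the neutral letter. The structure theorem then follows by Ramsey's
theorem.

In this section and the next we fix a thin signature $\sigma$, a letter
$\square\in\Sigma$, and a sentence $\varphi$ in normal form, of quantifier
depth $q$. For each $\theta$ that occurs in $\varphi$ as $\dia\theta$ or
$\exists x\,\theta$, we call $(\theta,+)$ and $(\theta,-)$ \emph{queries}.
Their \emph{level} is the least $k\ge1$ with $\theta\in E_k$. A query
$(\eta,\pm)$ is \emph{inside} $\theta$ if some $\dia\eta$ is a subformula of
$\theta$. We list the queries as $Q_1,\ldots,Q_t$, by level and then by size.
The queries inside $\theta$ thus precede $(\theta,\pm)$.

Let $(n,S,D)$ be a $(q+1)$-layout, with its runs numbered from left to right.
Constants will never depend on the layout. The members of $S$ are
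\emph{sites}, and the \emph{zone} of a site is its ball of radius $q$. No
position is equal or adjacent to members of two different zones. For
$X\subseteq S$, an \emph{$X$-word} is a word of length $n$ with $\square$ at
all positions outside $X$. A site is \emph{occupied} if its letter is not
$\square$.

\begin{defi}[keys and leaders]\label{def:leader}
Given an $S$-word and a site, consider the runs containing a position of the
site's zone that satisfies $\theta$. The \emph{key} of the site for
$(\theta,+)$ is the largest number of such a run. Its key for $(\theta,-)$ is
minus the smallest. If there is no such run, both keys are $-\infty$. A site
\emph{leads} a query if its key is finite and at most one site has a larger
key.
\end{defi}

For a fixed query, different sites have different finite keys, so there are at
most two leaders. Each site has at most $D$ possible finite keys.

\begin{lem}[changing sites that do not lead]\label{lem:local}
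Let $w,w'$ be $S$-words that agree outside $\Delta\subseteq S$, and let
$\theta\in E_k$ be a subformula of $\varphi$.
\begin{enumerate}[(1)]
\item Suppose that no site of $\Delta$ leads a query inside $\theta$ in $w$,
and that none leads a query inside $\theta$ of level less than $k$ in $w'$.
Then $w\models\theta(z)$ implies $w'\models\theta(z)$ for every position $z$
whose distance from $\Delta$ exceeds the quantifier depth of $\theta$. In
particular, the $(\theta,\pm)$-keys of sites outside $\Delta$ are at least as
large in $w'$ as in $w$.
\item If, in addition, no site of $\Delta$ leads $(\theta,+)$ in $w$, then
$w\models\exists x\,\theta$ implies $w'\models\exists x\,\theta$.
\item If no site of $\Delta$ leads any of $Q_1,\ldots,Q_p$ in either word,
then each site outside $\Delta$ has the same $Q_{p+1}$-key in both words. For
$p=t$, the conclusion is that $w$ and $w'$ agree on $\varphi$.
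\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by induction on $\theta$, for all $k,w,w'$. Atoms, conjunctions
and disjunctions are immediate. If $\theta=\lnot\eta$, then all queries inside
$\eta$ have level less than $k$. They have no leader in $\Delta$ in either
word, so the inductive hypothesis applies to $\eta$ with $w$ and $w'$
exchanged.

Let $\theta=\dia\eta$, where $\eta$ has depth $d$. Let $z$ be at distance more
than $d+1$ from $\Delta$, and let $y$ be a witness for $\theta(z)$ in $w$. If
$y$ is at distance more than $d$ from $\Delta$, it is a witness in $w'$ by
induction. Otherwise $y$ lies in the zone of a site of $\Delta$ and is not
adjacent to $z$. Say $z<y$; the other case uses $(\eta,-)$ in the same way.
Then $\beta(z,y')$ holds for every $y'>z$ not adjacent to $z$. The site whose
zone contains $y$ has a finite key for $(\eta,+)$ but does not lead. So there
are two leaders, both outside $\Delta$, and their zones contain positions
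$y_1,y_2>y$ that satisfy $\eta$ in $w$. These positions are at distance more
than $q$ from $\Delta$, so they satisfy $\eta$ in $w'$. At most one of them is
adjacent to $z$, and the other is a witness in $w'$.

For (2), a witness outside the zones of $\Delta$ is preserved by (1). If there
is a witness in such a zone, then $(\theta,+)$ has a leader. This leader is
outside $\Delta$, and its zone contains another witness. Finally, (3) follows
by applying (1) and (2) in both directions.
\end{proof}

A set $X\subseteq S$ is \emph{clean} for a query if, in every $X$-word, all
leaders of that query that belong to $X$ are occupied. It is \emph{clean} if
it is clean for all queries. Subsets inherit these properties.

\begin{lem}[large clean sets]\label{lem:clean}
There is a constant $c_0$ such that if $N\ge2$ and $|S|\ge N^{c_0}$, then $S$
has a clean subset of size $N$.
\end{lem}

\begin{proof}
Let $p<t$ and let $X$ be clean for $Q_1,\ldots,Q_p$. We show that if
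\[
 |X|>2N(N|\Sigma|+1)^{2t}+2t,
\]
then $X$ has a subset $Y$ of size $N$ that is also clean for $Q_{p+1}$. The
lemma follows by composing this polynomial bound $t$ times.

Choose distinct $x_1,\ldots,x_N\in X$ uniformly at random. Fix at most $2p$
indices, a letter other than $\square$ for each, and one further index $j$.
There are at most $N(N|\Sigma|+1)^{2t}$ such choices. Once the sites with the
first indices are known, the word with the chosen letters on them and
$\square$ elsewhere is determined. The probability that $x_j$ leads $Q_{p+1}$
in this word is at most $2/(|X|-2t)$. By the union bound, there is a set $Y$
of size $N$ such that
\begin{quote}
($*$) in a $Y$-word with at most $2p$ occupied sites, no unoccupied site of
$Y$ leads $Q_{p+1}$.
\end{quote}

Now let $w$ be any $Y$-word. Let $\Delta$ consist of its occupied sites that
lead none of $Q_1,\ldots,Q_p$, and obtain $w'$ by writing $\square$ on
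$\Delta$. Since $X$ is clean for these queries, no site of $\Delta$ leads them
in $w'$ either. By Lemma \ref{lem:local}(3), the $Q_{p+1}$-keys outside
$\Delta$ are the same in $w$ and $w'$.

Suppose that $x\in Y$ is unoccupied in $w$ and has a finite $Q_{p+1}$-key. The
word $w'$ has at most $2p$ occupied sites, so by ($*$) its leaders for
$Q_{p+1}$ lie outside $\Delta\cup\{x\}$. Hence two sites outside $\Delta$ have
larger keys than $x$ in $w'$, and thus also in $w$. So $x$ does not lead
$Q_{p+1}$ in $w$.
\end{proof}

\begin{thm}[structure of {$\FO^2[<,\sigma]$}]\label{thm:structure}
Let $\sigma$ be thin, and let $\varphi$ be a sentence with $t$ queries that
defines a language $L$ with neutral letter $\square$. For a word $u$ without
$\square$, let $u^\flat$ be its subword on the positions reached by rankers of
length at most $2t$. Then $u\in L\iff u^\flat\in L$. Consequently
$L\in\FO^2[<]$.
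\end{thm}

\begin{proof}
Let $h$ be the number of rankers of length at most $2t$. We color each
increasing tuple of sites $(x_1,\ldots,x_\ell)$, where $2\le\ell\le h+2$. For
every query, every word $v$ of length $\ell$ and every $j<\ell$, the color
records how the following two keys compare ($<$, $=$ or $>$):
\begin{itemize}
\item the key of $x_j$ when $v$ is written on the tuple and $x_{j+1}$ is then
reset to $\square$;
\item the key of $x_{j+1}$ when $v$ is written on the tuple and $x_j$ is then
reset to $\square$.
\end{itemize}
All other positions carry $\square$. The number of colors is constant. By
thinness and Lemma \ref{lem:clean}, there are layouts with arbitrarily large
clean sets. Ramsey's theorem therefore gives a layout and a clean set $Y$ of
size $|u|$ on which the color depends only on $\ell$.

Write $u$ on $Y$. For $V\subseteq Y$, let $w_V$ be the $V$-word that keeps the
letters on $V$. Let $W_p\subseteq Y$ correspond to the positions of $u$
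reached by rankers of length at most $2p$, with $W_0=\emptyset$. We claim that
for $p\le t$ and $W_p\subseteq V\subseteq Y$, no site of $Y\setminus W_p$
leads any of $Q_1,\ldots,Q_p$ in $w_V$.

The claim is vacuous for $p=0$. Assume it for $p$, let $W_{p+1}\subseteq V$,
and let $y\in Y\setminus W_{p+1}$. We must show that $y$ does not lead
$Q_{p+1}$. As $Y$ is clean, we may assume that $y\in V$. Let $a$ be its
letter, and consider the maximal stretch of $Y$ that contains $y$ and avoids
$W_p$. The first two and the last two $a$'s of this stretch are in $W_{p+1}$.
So the stretch contains sites $y_1<y_2<y<y_3<y_4$ of $V$, all with letter $a$.

By the claim for $p$ and Lemma \ref{lem:local}(3), each of these five sites
$z$ has the same $Q_{p+1}$-key in $w_V$ as in $w_{W_p\cup\{z\}}$. For any two
of them, $z<z'$, the tuple $W_p\cup\{z,z'\}$ carries the same word, with $z$
and $z'$ at the same two consecutive indices. By the choice of $Y$, the five
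keys are strictly increasing, strictly decreasing, or all equal and hence
$-\infty$. In each case $y$ does not lead. This proves the claim.

By the claim for $p=t$ and Lemma \ref{lem:local}(3), $w_Y$ and $w_{W_t}$ agree
on $\varphi$. Deleting $\square$ from these words gives $u$ and $u^\flat$, so
$u\in L\iff u^\flat\in L$.

If $u$ and $v$ agree on the $\FO^2[<]$ sentences of depth $2t+1$, then
$u^\flat=v^\flat$ by Fact \ref{fact:wi}(1). Thus some $\FO^2[<]$ sentence
defines $L$ on the words without $\square$. Restricting its quantifiers to
positions without $\square$ defines $L$ on all words.
\end{proof}

\section{Alternation Hierarchy for Thin Signatures}\label{sec:alternation}

The rankers in Theorem \ref{thm:structure} may change direction at every
query, so that theorem loses track of alternation. We now remove the queries
one level at a time. Ramsey's theorem would discard too many sites for this
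purpose, and the following lemma takes its place.

\begin{lem}[keys that rarely change]\label{lem:slow}
Let $I$ be a finite set of integers, and let
$\kappa_i(\ell)\in\mathbb Z\cup\{-\infty\}$ for $i,\ell\in I$. Suppose that
for each $i$ the finite values $\kappa_i(\ell)$ are distinct, and that for
each $\ell$ the map $i\mapsto\kappa_i(\ell)$ is nondecreasing and takes at
most $g$ values. If $|I|\ge(4g+18)N^2$, then there are $J,R\subseteq I$ such
that
\begin{enumerate}[(a)]
\item $|J|=N$, and every member of $R$ exceeds every member of $J$, and
\item for all $i<\ell$ in $J$ with $\kappa_i(\ell)$ finite, there are two
indices $\ell'\in\{j\in I\mid j\le i\}\cup R$ with
$\kappa_i(\ell')>\kappa_i(\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\op{Top}(i)$ consist of the two indices with the largest finite values of
$\kappa_i$, or of all indices with finite values if there are fewer. Put
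$b=(2g+9)N$, and cut the first $2bN$ members of $I$ into $2b$ consecutive
blocks of size $N$. If some block contains no pair $i<\ell$ with
$\ell\in\op{Top}(i)$, take this block as $J$ and the rest of $I$ to its right
as $R$. The members of $\op{Top}(i)$ then satisfy (b).

Otherwise every block contains such a pair. Merge the blocks two by two into
$b$ segments. For segment $a$, let $(i_a,\ell_a)$ and $(i'_a,\ell'_a)$ be
pairs from its two blocks, and let $r_a$ be its last member. Join $a<a'$ by an
edge if $r_{a'}\in\op{Top}(i_a)\cup\op{Top}(i'_a)$, or if
$i\mapsto\kappa_i(r_{a'})$ is not constant on segment $a$. The first condition
gives at most four edges for each $a$, and the second at most $g$ for each
$a'$. The average degree is thus at most $2g+8$, and Tur\'an's theorem gives
an independent set of size $b/(2g+9)=N$.

Let $J$ consist of the corresponding $r_a$, and let $R=\emptyset$. For
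$i=r_a<\ell=r_{a'}$ in $J$,
\[
 \kappa_i(\ell)=\kappa_{i_a}(\ell)<\kappa_{i_a}(\ell_a)\le\kappa_i(\ell_a),
\]
and likewise $\kappa_i(\ell)<\kappa_i(\ell'_a)$. The indices $\ell_a,\ell'_a$
are distinct and at most $i$.
\end{proof}

Let $X$ be a clean set on which a word without $\square$, the \emph{template},
has been written. For $C\subseteq X$, let $w_C$ be the $C$-word that agrees
with the template on $C$.

\begin{defi}[hiding]
Let $C,\Delta\subseteq X$ be disjoint. We say that $C$ \emph{hides} $\Delta$
from a query if, for every $H\subseteq\Delta$, no site of $\Delta$ leads that
query in $w_{C\cup H}$.
\end{defi}

Hiding is \emph{inherited} in the following sense. If $C$ hides $\Delta$ from
a query, and $\Delta_1,\Delta_2$ are disjoint subsets of $\Delta$, then
$C\cup\Delta_1$ hides $\Delta_2$ from it.

\begin{lem}[monotonicity at the next level]\label{lem:mono}
Let $C$ hide $\Delta$ from all queries of level less than $k$, let
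$H\subseteq H'\subseteq\Delta$, and let $(\theta,\pm)$ be a query of level at
most $k$. In passing from $w_{C\cup H}$ to $w_{C\cup H'}$, the keys of sites
outside $H'\setminus H$ for this query do not decrease, and
$\exists x\,\theta$ does not change from true to false.
\end{lem}

\begin{proof}
The sites of $H'\setminus H$ are unoccupied in the first word. As $X$ is
clean, they lead no query there. In the second word they lead no query of
level less than $k$. Apply Lemma \ref{lem:local}(1) and (2).
\end{proof}

\begin{lem}[removing one level]\label{lem:round}
There is an integer constant $c_1$ with the following property. Let $C$ hide
$\Delta$ from all queries of level less than $k$. Let $\Delta$ be partitioned
into \emph{cells} $F_1,\ldots,F_K$, with nonempty \emph{cores}
$A_i\subseteq F_i$ of size at most $a$. If $K\ge(aD+1)^{c_1}$, then there are
$1\le i<\ell\le K$ and $R\subseteq[\ell+1,K]$ such that
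\[
 C\cup F_1\cup\cdots\cup F_i\cup\bigcup_{j\in R}A_j
\]
hides $A_\ell$ from all queries of level at most $k$.
\end{lem}

\begin{proof}
Write $F_{\le i}=F_1\cup\cdots\cup F_i$, $A_I=\bigcup_{j\in I}A_j$ and
$I_{>i}=\{j\in I\mid j>i\}$. Consider pairs $(I,R)$ of subsets of $[1,K]$ with
$R$ entirely to the right of $I$. Such a pair is \emph{good} for a query if,
for every $i\in I$, the set $C\cup F_{\le i}\cup A_R$ hides $A_{I_{>i}}$ from
it. By inheritance, $([1,K],\emptyset)$ is good for all queries of level less
than $k$. We treat the queries of level $k$ in order.

Let $Q$ be the next query, and let $(I,R)$ be good for all earlier ones. For
$i,\ell\in I$, put
\[
 v_i=w_{C\cup F_{\le i}\cup A_I\cup A_R},
\]
and let $\kappa_i(\ell)$ be the largest $Q$-key in $v_i$ of a site of
$A_\ell$. The sites of $A_I$ are occupied in every $v_i$. So
$\kappa_i(\ell)$ is nondecreasing in $i$ by Lemma \ref{lem:mono}. It takes at
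most $g=aD+1$ values, and different cores have different finite values. If
$|I|\ge(4g+18)N^2$, then Lemma \ref{lem:slow} provides sets $J,R'\subseteq I$
with $|J|=N$. By inheritance, $(J,R\cup R')$ is good for the earlier queries.
We show that it is good for $Q$.

Let $i\in J$ and $H\subseteq A_{J_{>i}}$, and put
$w=w_{C\cup F_{\le i}\cup A_{R\cup R'}\cup H}$. This word arises from $v_i$ by
resetting some sites of $A_{I_{>i}}$ to $\square$. As $(I,R)$ is good, those
sites lead no earlier query in either word. By Lemma \ref{lem:local}(3), each
site occupied in $w$ has the same $Q$-key in $w$ as in $v_i$.

Let $x\in A_\ell$ with $\ell\in J_{>i}$. If $x\notin H$, then $x$ does not
lead $Q$ in $w$, because $X$ is clean. If $x\in H$, its key is at most
$\kappa_i(\ell)$. When this key is finite, Lemma \ref{lem:slow}(b) gives two
cores, both fully occupied in $w$, that contain sites with larger keys. So
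again $x$ does not lead, and $(J,R\cup R')$ is good for $Q$.

There are at most $t$ steps. Iterating $N\mapsto(4g+18)N^2$ that many times
from $N=2$ gives at most $g^{c_1}$ for a suitable constant $c_1$. We can
therefore finish with a pair $(\{i,\ell\},R)$, $i<\ell$, that is good for all
queries of level at most $k$.
\end{proof}

Lemma \ref{lem:round} is asymmetric: it fills whole cells on one side of
$A_\ell$ and only cores on the other. We need witnesses against membership in
$\FO^2_m[<]$ with the same asymmetry. The following ones are a variant of the
identities for $\RR_m$ and $\LL_m$ stated in \cite{KW12}.

\begin{defi}[separating chain]
An \emph{$m$-chain} in a monoid consists of an element $e_0$ and idempotents
$e_1,\ldots,e_m$ with $e_m\preceq\cdots\preceq e_1\preceq e_0$. The
idempotents are labeled alternately \emph{left} and \emph{right}. We put
$\pi_0(z)=z$ and
\[
 \pi_j(z)=\begin{cases}
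   e_j\,\pi_{j-1}(z)&\text{if $e_j$ is left,}\\
   \pi_{j-1}(z)\,e_j&\text{if $e_j$ is right.}
 \end{cases}
\]
The chain is \emph{separating} if $\pi_m(1)\ne\pi_m(e_0)$.
\end{defi}

\begin{lem}\label{lem:chain}
Let $m\ge1$ and $M\in\DA$. If $M\notin\RR_{m+1}$, then $M$ has a separating
$m$-chain in which $e_m$ is left. If $M\notin\LL_{m+1}$, it has one in which
$e_m$ is right.
\end{lem}

\begin{proof}
We use induction on $m$, and by symmetry treat only the first statement. For
$m=1$, choose $x,y$ with $(xy)^\omega x\ne(xy)^\omega$, and take $e_0=x$ and
$e_1=(xy)^\omega$.

For $m>1$, the quotient $M/{\sim_{\mathbf K}}$ is in $\DA$ but not in $\LL_m$.
It has a separating chain $\bar e_0,\ldots,\bar e_{m-1}$ whose last member is
right. Choose preimages $s_j$ of the $\bar e_j$, and put $e_0=s_0$ and
$e_j=(s_je_{j-1}s_j)^\omega$. This is a chain in $M$, and $e_j$ maps to
$\bar e_j$ since $\bar e_j\bar e_{j-1}\bar e_j=\bar e_j$. Hence
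$\pi_{m-1}(1)\not\sim_{\mathbf K}\pi_{m-1}(e_0)$. So there is an idempotent
$e$ with $e\pi_{m-1}(1)\ne e\pi_{m-1}(e_0)$ such that
$e\preceq e\pi_{m-1}(z)$ for some $z\in\{1,e_0\}$. As $\pi_{m-1}(z)$ has the
factor $e_{m-1}$, we have $e\preceq e_{m-1}$. Take $e_m=e$.
\end{proof}

\begin{thm}[thin signatures preserve every level]\label{thm:levels}
Let $\sigma$ be thin, let $m\ge1$, and let $L$ be a language with a neutral
letter. Then $L\in\FO^2_m[<,\sigma]$ if and only if $L\in\FO^2_m[<]$.
\end{thm}

\begin{proof}
One direction is trivial. For the other, let $\varphi$ define $L$, with all
queries of level at most $m$, and suppose that $L\notin\FO^2_m[<]$. Let
$\square$ be the neutral letter and $\mu\colon\Sigma^\star\to M$ the syntactic
morphism, so that $\mu(\square)=1$. By Theorem \ref{thm:structure} and Fact
\ref{fact:algebra}, $M$ is in $\DA$ but not in $\RR_{m+1}\cap\LL_{m+1}$. Lemma
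\ref{lem:chain} gives a separating chain $e_0,\ldots,e_m$.

Choose words $u_j$ without $\square$ such that $\mu(u_j)=e_j$. The word $u_0$
is nonempty, since $e_0\ne1$. As $M$ is syntactic, there are words
$\alpha,\alpha'$ without $\square$ such that $L$ contains exactly one of
$\alpha v\alpha'$ and $\alpha v'\alpha'$ whenever $\mu(v)=\pi_m(1)$ and
$\mu(v')=\pi_m(e_0)$. For a parameter $D\ge2$, define
\[
 T_0=u_0,\qquad T_j=(u_j\,T_{j-1}\,u_j)^{K_j},
\]
where $K_1=t+1$ and $K_j=(|T_{j-1}|D+1)^{c_1}$ for $j\ge2$. Since
$e_je_{j-1}e_j=e_j$, we have $\mu(T_j)=e_j$.

Our template is $\alpha T_m\alpha'$. Its length is at most $D^c$ for a
constant $c$ independent of $D$. By thinness there is a $(q+1)$-layout
$(n,S,D)$ with $|S|\ge D^{cc_0}$. By Lemma \ref{lem:clean} we can write the
template for this $D$ on a clean set $X$. The \emph{value} of $H\subseteq X$
is $\mu(w_H)$.

For $j=m,\ldots,1$ we construct disjoint sets $C_j,\Delta_j\subseteq X$, where
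$\Delta_j$ carries an occurrence of the factor $T_j$, such that
\begin{enumerate}[(a)]
\item $C_j$ hides $\Delta_j$ from all queries of level at most $m-j$, and
\item if $H,H'\subseteq\Delta_j$ have values $\pi_j(1)$ and $\pi_j(e_0)$, then
$w_{C_j\cup H}$ and $w_{C_j\cup H'}$ disagree on $\varphi$.
\end{enumerate}
To start, let $C_m$ carry $\alpha$ and $\alpha'$, and let $\Delta_m$ carry
$T_m$.

Suppose that $j\ge2$ and that $e_j$ is left, so that $e_{j-1}$ is right. The
cells of $\Delta_j$ are the $K_j$ factors $u_jT_{j-1}u_j$, numbered from left
to right, and their cores are the middle factors $T_{j-1}$. Cells have value
$e_j$ and cores have value $e_{j-1}$. Lemma \ref{lem:round} with $k=m-j+1$
gives $i$, $\ell$ and $R$ such that
\[
 C_{j-1}=C_j\cup F_{\le i}\cup A_R,\qquad\Delta_{j-1}=A_\ell
\]
satisfy (a). If $H\subseteq A_\ell$ has value $\pi_{j-1}(z)$, then
$F_{\le i}\cup H\cup A_R$ has value
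\[
 e_j^{\,i}\;\pi_{j-1}(z)\;e_{j-1}^{|R|}=e_j\,\pi_{j-1}(z)=\pi_j(z),
\]
because $i\ge1$ and $\pi_{j-1}(z)$ already ends with the idempotent $e_{j-1}$.
So (b) for $j-1$ follows from (b) for $j$. If $e_j$ is right, we number the
cells from right to left and argue in the same way. This is permitted because
Lemma \ref{lem:round} assumes nothing about where the cells lie.

It remains to examine $j=1$. Suppose that $e_1$ is left. The prefixes
\[
 (u_1u_0u_1)^i\,u_1\quad\text{and}\quad(u_1u_0u_1)^i\,u_1u_0
 \qquad(0\le i\le t)
\]
of $T_1$ give an increasing sequence of $2t+2$ sets $H\subseteq\Delta_1$,
whose values alternate between $e_1=\pi_1(1)$ and $e_1e_0=\pi_1(e_0)$. If
$e_1$ is right, the corresponding suffixes give such a sequence. By (b), the
truth value of $\varphi$ on $w_{C_1\cup H}$ changes $2t+1$ times along the
sequence. But $\varphi$ is a boolean combination of at most $t$ sentences
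$\exists x\,\theta$ with $\theta\in E_m$. By (a) and Lemma \ref{lem:mono},
each of them changes its truth value at most once. This is a contradiction.
\end{proof}

Hence the ranker description of $\FO^2_m[<]$ in \cite[Theorem 4.5]{WI09}, and
the decision procedures of \cite{KS12,KW12}, apply unchanged to the languages
with a neutral letter in $\FO^2_m[<,\sigma]$.

\begin{thm}[alternation hierarchy for thin signatures]\label{thm:strict}
For every $m\ge1$ there is a language $L_m\in\FO^2_{m+1}[<]$ with a neutral
letter such that $L_m\notin\FO^2_m[<,\sigma]$ for every thin $\sigma$. In
particular, this holds for every $\sigma$ of degree $n^{o(1)}$.
\end{thm}

\begin{proof}
Take the language $L$ of Fact \ref{fact:wi}(2) and a new letter $\square$. Let
$L_m$ consist of the words that belong to $L$ after all $\square$'s are
deleted. Restricting quantifiers to positions without $\square$ shows that
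$L_m\in\FO^2_{m+1}[<]$. If $L_m$ were in $\FO^2_m[<,\sigma]$, then Theorem
\ref{thm:levels} would give an $\FO^2_m[<]$ sentence for it. Replacing the
predicate for $\square$ by \emph{false} would give one for $L$.
\end{proof}

\section{Collapse at Polynomial Degree}\label{sec:collapse}

We arrange the word in a square. The row reached by a ranker is one of a
bounded number of candidates, and these can be found from the sets of letters
occurring in the rows. It therefore suffices to evaluate rankers on lines of
length about $\sqrt n$. On such a line, one variable can hold a pair of
positions.

Fix $\varepsilon>0$ and an integer $k\ge1/(2\varepsilon)$. In this section
positions are numbered from $0$. For $n\ge1$ put $b=\lceil n^{1/(2k)}\rceil$
and $B=b^k$, so that $n\le B^2\le4^kn$. The \emph{grid} is $[0,B-1]^2$. We
identify the point $(i,j)$, in row $i$ and column $j$, with the number $iB+j$,
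and we write $j$ with $k$ digits in base $b$.

The \emph{basic sets} are the whole grid, $\{i<j\}$ and $\{i>j\}$. The
\emph{basic relations} are the transposition $(i,j)\mapsto(j,i)$ and, for each
digit of $j$, the two relations that increase or decrease that digit by any
amount and leave everything else unchanged. The signature $\sigma_\varepsilon$
has the predicates
\[
 hn+x\in Z\qquad\text{and}\qquad\rho(hn+x,\;h'n+y)
\]
for all basic sets $Z$, all basic relations $\rho$ and all $0\le h,h'<4^k$.
They are false when an argument is outside the grid. This signature is finite,
and its degree is $O(b)=O(n^\varepsilon)$.

A subset $U$ of the grid, depending on the word, has \emph{level $m$} if for
each $h<4^k$ the condition $hn+x\in U$ is expressed by a formula of $E_m$. The
basic sets have level 1, as does the set $U_a$ of positions with letter $a$.
The sets of level $m$ are closed under union, intersection and images under
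basic relations, and their complements have level $m+1$. We write $U^\top$ for
the transpose of $U$. Level $m$ is also preserved by
\[
 \op{Right}(U)=\{(i,j)\mid(i,j')\in U\text{ for some }j'<j\},
\]
because $j$ is obtained from $j'$ by increasing one digit and then changing
any of the less significant digits, one at a time. Hence it is preserved by
the symmetric operation $\op{Left}$, and by
\[
 \op{Row}(U)=U\cup\op{Left}(U)\cup\op{Right}(U),\qquad
 \op{Col}(U)=\op{Row}(U^\top)^\top .
\]

A \emph{line} is a set $V\subseteq[0,B-1]$ depending on the word. We identify
it with the union of the columns $j\in V$. Thus $\op{Col}(U)$ is the line of
all columns that meet $U$, and for lines $I,P$ the product $I\times P$ is
$I^\top\cap P$. Let $\op{first}(V)=\{\min V\}$ and
\[
 \op{next}(P,V)=\bigl\{\min\{j\in V\mid j>i\}\bigm|i\in P\bigr\},
\]
where undefined minima are omitted. The lines $\op{last}(V)$ and
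$\op{prev}(P,V)$ are defined symmetrically.

\begin{lem}[one step on a line]\label{lem:step}
If the line $V$ has level $m$ and the line $P$ has level $m+1$, then
$\op{first}(V)$, $\op{last}(V)$, $\op{next}(P,V)$ and $\op{prev}(P,V)$ have
level $m+1$.
\end{lem}

\begin{proof}
We have $\op{first}(V)=V\setminus\op{Right}(V)$. Let $U=V\cap\{i<j\}$. Then
$U\setminus\op{Right}(U)$ has level $m+1$, and it consists of the points
$(i,j)$ such that $j$ is the least member of $V$ after $i$. So
\[
 \op{next}(P,V)=\op{Col}\bigl(P^\top\cap(U\setminus\op{Right}(U))\bigr).
\]
The other two cases are symmetric.
\end{proof}

The line $P$ is never complemented here. Steps in both directions can
therefore be repeated without raising the level.

\begin{lem}[position of a ranker in three blocks]\label{lem:ranker}
For every ranker $r$ there is a formula $\psi_r\in E_3$ over
$\sigma_\varepsilon$ that holds at a position $x$ of a word $w$ iff $x=r(w)$.
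\end{lem}

\begin{proof}
The line $V_a=\op{Col}(U_a^\top)$ lists the rows that contain an $a$, and it
has level 1. Let $I$ be a line of level 2 that always has at most one member.
Then $V_a^I=\op{Col}(I^\top\cap U_a)$ lists the columns in which the row
selected by $I$ has an $a$, and it has level 2.

By induction on $r$ we construct a finite list of pairs $(I,P)$, with $I$ as
above and $P$ a line of level 3. The union of the sets $I\times P$ will be
$\{r(w)\}$ if $r(w)$ is defined, and empty otherwise. This union has level 3,
which proves the lemma.

For $r=\rr_a$ we take the single pair with $I=\op{first}(V_a)$ and
$P=\op{first}(V_a^I)$. To pass from $r$ to $r\rr_a$, we replace each pair
$(I,P)$ by the two pairs
\[
 \bigl(I,\ \op{next}(P,V_a^I)\bigr)\quad\text{and}\quad
 \bigl(I',\ \op{first}(V_a^{I'})\cap
            \op{Row}(P\setminus\op{Left}(V_a^I))\bigr),
\]
where $I'=\op{next}(I,V_a)$. By Lemma \ref{lem:step}, these lines have the
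required levels, and $I'$ has at most one member.

If $I\times P$ is empty, so are both new products. Otherwise
$I\times P=\{(i,j)\}=\{r(w)\}$. If row $i$ has an $a$ after column $j$, then
the first pair gives the next such position, and the second gives nothing
since $j\in\op{Left}(V_a^I)$. If it has none, then the first pair gives
nothing and the $\op{Row}$ term is the whole grid. The second pair then gives
the first $a$ of the next row containing an $a$, if there is such a row. The
instructions $\rl_a$ are handled symmetrically.
\end{proof}

\begin{thm}[collapse]\label{thm:collapse}
For every $\varepsilon>0$ there is a signature $\sigma_\varepsilon$ of degree
$O(n^\varepsilon)$ such that, over every alphabet,
$\FO^2[<]\subseteq\FO^2_3[<,\sigma_\varepsilon]$.
\end{thm}

\begin{proof}
By Fact \ref{fact:wi}(1), each language of $\FO^2[<]$ is a boolean combination
of conditions ``$r(w)$ is defined'' and ``$r(w)<r'(w)$''. By Lemma
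\ref{lem:ranker}, these are expressed with three blocks by
$\exists x\,\psi_r(x)$ and
$\exists x\,(\psi_r(x)\land\exists y\,(x<y\land\psi_{r'}(y)))$.
\end{proof}

\begin{cor}[degree threshold]\label{cor:threshold}
For a function $d\colon\mathbb N\to[1,\infty)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\liminf_n\log d(n)/\log n=0$.
\item For all $\sigma$ of degree $O(d(n))$ and all $m\ge1$, the classes
$\FO^2_m[<,\sigma]$ and $\FO^2_m[<]$ contain the same languages with a neutral
letter.
\item There is no $\sigma$ of degree $O(d(n))$ with
$\FO^2[<]\subseteq\FO^2_3[<,\sigma]$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{lem:thin} and Theorem \ref{thm:levels} show that (i) implies (ii).
The language $L_3$ of Theorem \ref{thm:strict} shows that (ii) implies (iii).
If (i) fails, then $d(n)\ge n^\varepsilon$ for some $\varepsilon>0$ and all
large $n$, so (iii) fails by Theorem \ref{thm:collapse}.
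\end{proof}

\begin{cor}[failure of the Straubing property]\label{cor:straubing}
For every $m\ge3$, some regular language with a neutral letter is definable in
$\FO^2_m$ with arbitrary numerical predicates, but not in $\FO^2_m$ with
order, successor and the predicates $x\equiv i\pmod p$.
\end{cor}

\begin{proof}
The language $L_m$ is in $\FO^2_3[<,\sigma_\varepsilon]$ by Theorem
\ref{thm:collapse}. The successor together with finitely many unary predicates
is a thin signature, so Theorem \ref{thm:strict} applies.
\end{proof}

\section{Conclusion}

For languages with a neutral letter, built-in relations of degree $n^{o(1)}$
leave every level of the two-variable alternation hierarchy unchanged.
Relations of degree $O(n^\varepsilon)$ can bring all of $\FO^2[<]$ down to the
third level. The collapse concerns the languages of $\FO^2[<]$; we do not
claim it for all of $\FO^2[<,\sigma_\varepsilon]$.

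We leave two questions open. The first is whether two blocks suffice in
Theorem \ref{thm:collapse}. The second is whether every language with a
neutral letter that is definable in $\FO^2$ with arbitrary numerical
predicates belongs to $\FO^2[<]$. A positive answer would show that addition
has no constant-depth circuits with linearly many gates \cite{KLPT06,P15}. By
Theorem \ref{thm:collapse}, any such translation must increase the number of
blocks by an unbounded amount.

\end{document}
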